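\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\ii}{\mathrm i}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\hw}{\hat\omega}

\title[A direct proof for nonlinear resonances and BICs]{A direct proof of the existence of nonlinear subwavelength resonances and bound states in the continuum in metascreens}
\author{Claude}
\date{Autonomous unpublished manuscript}

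\begin{document}

\begin{abstract}
Ammari and Gao constructed the subwavelength resonance branches of a high-contrast acoustic metascreen with Kerr nonlinearity, and showed that the antisymmetric branches of a reflection-symmetric screen are bound states in the continuum (BICs). This paper gives a short, self-contained proof of their theorems. We first describe the exterior field by an explicit bilinear form, without Green functions or layer potentials. We then rescale the test function and divide by the amplitude, which makes the resonance equation regular at zero contrast and zero amplitude. One application of the implicit function theorem yields the linear branch and its nonlinear continuation together, and one differentiation yields all the expansion coefficients. Finally, local uniqueness forces the antisymmetric branches to be real, and hence to be exact BICs.
\end{abstract}

\maketitle
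\tableofcontents

\section{Introduction}

\subsection{Background}

An inclusion that is much lighter than the surrounding fluid resonates at a frequency of order $\sqrt\delta$, where $\delta$ is the ratio of the densities. For several inclusions, the leading coefficients are determined by a capacitance matrix \cite{ADH}. This was first shown with layer potentials. Feppon and Ammari \cite{FA} later gave a variational treatment, in which a Dirichlet-to-Neumann (DtN) map replaces the exterior medium.

When the inclusions form a periodic screen, the resonant modes generally leak energy into a plane wave. Symmetry can prevent this, because an odd field does not excite an even radiation channel. This is the classical source of embedded eigenvalues in waveguides and gratings \cite{ELV,BS,SV}. It was applied to screens of high-contrast dimers in \cite{ADHLY}.

For Kerr media, the DtN method was developed by Ammari and Kosche \cite{AK} for finite systems and by Ammari and Qiu \cite{AQ} for crystals. Ammari and Thalhammer \cite{AT} lift nondegenerate solutions of the nonlinear capacitance system to exact solutions, by estimating the terms of a power series in $\sqrt\delta$. For dielectric resonators, small-amplitude solutions are obtained by Lyapunov--Schmidt reduction in \cite{AL,AGL}.

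The nonlinear screen was treated by Ammari and Gao \cite{AG}. They expand the quasiperiodic Green function, invert the single-layer operator, whose expansion is singular at zero frequency, and deduce an expansion of the DtN map. They then solve three equations in succession: one for the zero-average part of the field, one for the transverse modal amplitudes, and one for the frequency. The linear problem has its own reduction, and the construction is carried out again in real antisymmetric spaces to obtain the BICs.

\subsection{Main results}

We reprove the four theorems of \cite{AG}, with the same coefficients, remainders and uniqueness statements. Theorem~\ref{thm:branch} below contains the linear and nonlinear branch theorems \cite[Theorems 3.1 and 3.2]{AG}. Theorem~\ref{thm:bic} contains the two symmetry classifications \cite[Theorems 4.1 and 4.2]{AG}. No result of \cite{AG} is used. The proof rests on three observations.

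First, the exterior Dirichlet problem is not singular at zero frequency, although the Green function is. On a truncated cell it is given by an explicit form, which is holomorphic in the frequency and coercive at zero. The radiative correction is read off from the derivative of this form.

Second, the degeneracy at $\delta=0$ is removed by changing the test function. Let $P$ take the average over each resonator. Testing with $Pv+\delta(v-Pv)$ and dividing by $\delta$ gives an equivalent equation that is analytic at $\delta=0$. If we also write the field as $tw$, the amplitude $t$ appears only through the parameter $s=|t|^2$. The linearization is then triangular and invertible, so no finite-dimensional reduction or remainder estimate is needed. The linear problem is the case $s=0$, and the cubic correction is a first derivative in $s$.

Third, on antisymmetric fields the equation is even in $\sqrt\delta$ and commutes with complex conjugation. Its locally unique solution is therefore real and even in $\sqrt\delta$. The BICs thus require no separate construction.

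The ingredients have precedents. The interior variational equation is that of \cite{FA,AK,AG}. The truncation by Rayleigh series is standard in grating theory \cite{BS}, and Poincar\'e's inequality is used in \cite{AQ} to prove analyticity of the DtN map of a crystal. The splitting of the test functions by $P$ appears in \cite{AG,AT}. Division by the amplitude, and the estimate that gives uniqueness among all small solutions, follow Crandall and Rabinowitz \cite{CR}. Our contribution is to combine these into one regular equation, from which all four theorems follow.

The argument needs only Lipschitz boundaries, and it gives joint analyticity in $(|t|^2,\sqrt\delta)$. It also constructs the branch of the zero capacitance eigenvalue. That branch is counted in the classifications of \cite{AG}, where it is discussed only at leading order in the linear case \cite[Remark 3.4]{AG}.

\subsection{Outline}

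Section~\ref{sec:setting} states the problem and treats the exterior field. Section~\ref{sec:general} constructs the resonance branches, and Section~\ref{sec:bic} classifies them under reflection symmetry. Appendix~\ref{app} translates our statements into the notation of \cite{AG}. It is not used in the proofs.

\subsection{Notation}

Let $d\in\{2,3\}$ and $x=(x_\ell,x_d)\in\R^{d-1}\times\R$. Set
\[
\Lambda=L\mathbb Z^{d-1},\quad \Lambda^*=(2\pi/L)\mathbb Z^{d-1},\quad Y=[-L/2,L/2]^{d-1},\quad \Omega=Y\times\R,\quad \Omega_h=Y\times(-h,h).
\]
Periodic means $\Lambda$-periodic in $x_\ell$. The resonators $D_1,\dots,D_N\subset\Omega$ are bounded connected Lipschitz open sets. The closures of the sets $D_i+(\zeta,0)$, with $1\le i\le N$ and $\zeta\in\Lambda$, are pairwise disjoint. We put $D=\bigcup_iD_i$, fix $h$ with $\overline D\subset\Omega_h$, and put $E=\Omega_h\setminus\overline D$. The space of periodic $H^1$ functions on $E$ is $H^1_{\rm per}(E)$, and $H_0$ is its subspace of functions with zero trace on $\partial D$.

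The Kerr coefficient is $\sigma_D=\sum_i\sigma_i\chi_{D_i}$, with $\sigma_i\in\R$. For $q\in\C^N$ and $v\in H^1(D)$, let
\[
u_q=\sum_iq_i\chi_{D_i},\qquad Pv=\sum_i\frac{\chi_{D_i}}{|D_i|}\int_{D_i}v,\qquad V=\operatorname{diag}(|D_i|),\qquad V_\sigma(q)_i=\sigma_i|D_i||q_i|^2q_i .
\]
We write $\mathbf 1=(1,\dots,1)^\top$. Functions are complex-valued. Forms and dot products are \emph{bilinear}, and $\cH'$ is the space of bounded linear functionals on $\cH$. For functions on $D$, $\|\cdot\|$ is the $H^1(D)$ norm, and field expansions hold in this norm.

Besides the trace, Poincar\'e and Sobolev inequalities and the Lax--Milgram lemma, we use the analytic implicit function theorem \cite[Section 4.5]{BT} in the following form. Let $\Phi(x,m)$ be a real-analytic map between real Banach spaces, defined near $(x_0,0)$. Suppose that $\Phi(x_0,0)=0$ and that $D_x\Phi(x_0,0)$ is bijective. Then there is a ball centred at $x_0$ in which $\Phi(\cdot,m)$ has exactly one zero for each small $m$, and this zero is real analytic in $m$. Complex spaces are regarded as real spaces when we apply this theorem.

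\section{Problem setting and preliminaries}\label{sec:setting}

We state the resonance problem, solve its exterior part, and compute the two matrices that enter the expansions.

\subsection{Problem formulation}

Fix wave speeds $c_b,c_m>0$ and a vector $a\in\R^{d-1}$ with $|a|<c_m^{-1}$. Put $\tau=(c_m^{-2}-|a|^2)^{1/2}$. For a contrast $\delta>0$, the problem on the reference cell is
\begin{equation}\label{eq:pde}
\begin{cases}
\Delta u+c_b^{-2}\omega^2(1+\sigma_D|u|^2)u=0&\text{in }D,\\
\Delta u+c_m^{-2}\omega^2u=0&\text{in }\Omega\setminus\overline D,\\
u|_+=u|_-,\quad \partial_\nu u|_-=\delta\,\partial_\nu u|_+&\text{on }\partial D,\\
e^{-\ii\omega a\cdot x_\ell}u\text{ is periodic, and $u$ is outgoing.}
\end{cases}
\end{equation}
Here $\nu$ points out of $D$, and $+$ and $-$ denote exterior and interior traces. The field is outgoing if
\begin{equation}\label{eq:rayleigh}
u(x)=\sum_{\eta\in\Lambda^*}c_\eta^\pm\,e^{\ii(\eta+\omega a)\cdot x_\ell}\,e^{-\mu_\eta(\omega)(|x_d|-h)}\qquad\text{for }\pm x_d\ge h,
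\end{equation}
where, with the principal square root,
\[
\mu_0(\omega)=-\ii\tau\omega,\qquad
\mu_\eta(\omega)=|\eta|\Bigl(1+\frac{2\omega\,a\cdot\eta-\tau^2\omega^2}{|\eta|^2}\Bigr)^{1/2}\quad(\eta\ne0).
\]
We restrict $\omega$ to a small disc about $0$. Since $|\eta|\ge2\pi/L$ for $\eta\neq0$, the functions $\mu_\eta/|\eta|$ are then holomorphic, uniformly bounded, and have real part at least $1/2$. For real $\omega>0$, the order $\eta=0$ propagates and all the others decay.

A \emph{resonance} is a weak solution $(\omega,u)$ of \eqref{eq:pde} with $\omega\ne0$ and $u\ne0$. It is a \emph{BIC} if $\omega>0$ and $u$ decays exponentially as $|x_d|\to\infty$. The \emph{linear problem} is the case $\sigma_D=0$.

\subsection{The exterior problem}

Choose a smooth real function $\Theta$ that vanishes near $\overline D$, equals $a\cdot x_\ell$ for $|x_d|\ge h$, and is such that $\Theta-a\cdot x_\ell$ is periodic. For instance, subtract from $a\cdot x_\ell$ the periodization of $\chi(x)\,a\cdot x_\ell$, where the cutoff $\chi$ equals $1$ near $\overline D$ and is supported in a thin neighbourhood of it. If $a=0$, we take $\Theta=0$.

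Write the exterior field as $u=e^{\ii\omega\Theta}w$. Then $w$ is periodic, $w=u$ near $\partial D$, and the coefficients $c_\eta^\pm$ in \eqref{eq:rayleigh} are
\[
w_\eta^\pm:=\frac1{|Y|}\int_Yw(x_\ell,\pm h)\,e^{-\ii\eta\cdot x_\ell}\,dx_\ell .
\]
For $w,v\in H^1_{\rm per}(E)$, define
\begin{equation}\label{eq:b}
\begin{aligned}
b_\omega(w,v)={}&\int_E\Bigl[(\nabla w+\ii\omega w\nabla\Theta)\cdot(\nabla v-\ii\omega v\nabla\Theta)-\frac{\omega^2}{c_m^2}wv\Bigr]\\
&+|Y|\sum_\pm\sum_{\eta\in\Lambda^*}\mu_\eta(\omega)\,w_\eta^\pm v_{-\eta}^\pm .
\end{aligned}
\end{equation}
Multiply the exterior equation by $e^{-\ii\omega\Theta}v$ and integrate by parts over $E$. The lateral terms cancel, and \eqref{eq:rayleigh} gives the terms on $x_d=\pm h$. We obtain
\begin{equation}\label{eq:green}
b_\omega(w,v)=-\int_{\partial D}\partial_\nu u|_+\,v .
\end{equation}
Conversely, suppose that $b_\omega(w,\cdot)$ vanishes on $H_0$. Then $e^{\ii\omega\Theta}w$ solves the Helmholtz equation in $E$, and its normal derivatives on $x_d=\pm h$ match those of the series \eqref{eq:rayleigh}. It therefore extends to an outgoing solution.

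\begin{lemma}[Exterior solution]\label{lem:ext}
There is $\omega_0>0$ such that, for $|\omega|<\omega_0$ and $f\in H^1(D)$, exactly one function $W_\omega f\in H^1_{\rm per}(E)$ agrees with $f$ on $\partial D$ and satisfies $b_\omega(W_\omega f,v)=0$ for all $v\in H_0$. The form
\[
T_\omega(f,g):=b_\omega(W_\omega f,W_0g)
\]
on $H^1(D)$ is bounded and holomorphic in $\omega$. With a prime denoting $\partial_\omega$,
\begin{equation}\label{eq:Tprime}
T_0'(f,g)=b_0'(W_0f,W_0g).
\end{equation}
\end{lemma}

\begin{proof}
The trace inequality $\sum_\eta(1+|\eta|)|w_\eta^\pm|^2\le K\|w\|_{H^1(E)}^2$ and the bounds on $\mu_\eta$ show that $b_\omega$ is bounded and holomorphic in norm. Moreover,
\begin{equation}\label{eq:b0}
b_0(v,\bar v)=\int_E|\nabla v|^2+|Y|\sum_\pm\sum_\eta|\eta|\,|v_\eta^\pm|^2 .
\end{equation}
A function in $H_0$ extends by zero to a function in $H^1(\Omega_h)$ that vanishes on $D$. By Poincar\'e's inequality, $b_0$ is thus coercive on $H_0$, and so is $b_\omega$ for small $\omega$. Hence the operator $B_\omega:H_0\to H_0'$ defined by $b_\omega$ has a holomorphic inverse. If $f\mapsto\tilde f\in H^1_{\rm per}(E)$ is a bounded linear lifting of the trace, the unique solution is $W_\omega f=\tilde f-B_\omega^{-1}b_\omega(\tilde f,\cdot)$. It is holomorphic in $\omega$.

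Finally, $W_0'f\in H_0$ because the trace does not depend on $\omega$. As $b_0$ is symmetric, $b_0(W_0'f,W_0g)=0$, which gives \eqref{eq:Tprime}.
\end{proof}

By \eqref{eq:green}, $-T_\omega$ is the bilinear form of the exterior DtN map.

\subsection{Capacitance matrices}

\begin{definition}
The capacitance matrix and its first correction are
\[
C^0_{ij}=T_0(\chi_{D_j},\chi_{D_i}),\qquad C^1_{ij}=T_0'(\chi_{D_j},\chi_{D_i}).
\]
The potential $\varphi_j=W_0\chi_{D_j}$ extends by \eqref{eq:rayleigh} to the bounded periodic harmonic function with boundary values $\chi_{\partial D_j}$. Its limits as $x_d\to\pm\infty$ are $r_j^\pm:=(\varphi_j)_0^\pm$.
\end{definition}

\begin{lemma}\label{lem:cap}
The matrix $C^0$ is real, symmetric and positive semidefinite, with kernel spanned by $\mathbf 1$. The vectors $r^\pm$ are real, $r^\pm\cdot\mathbf 1=1$, and $T_0(1,\cdot)=T_0(\cdot,1)=0$. For every $p\in\R^N$,
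\begin{equation}\label{eq:C1}
p^\top C^1p=-\ii\tau|Y|\bigl[(r^+\cdot p)^2+(r^-\cdot p)^2\bigr].
\end{equation}
\end{lemma}

\begin{proof}
The form $b_0$ is symmetric and commutes with conjugation. Hence the $\varphi_j$ are real and $C^0$ is real symmetric. Since $b_0(1,\cdot)=0$, we have $W_01=1$. This gives $r^\pm\cdot\mathbf 1=1$, the identities for $T_0$, and $C^0\mathbf 1=0$.

Let $p\in\R^N$ and $\varphi=W_0u_p$. By \eqref{eq:b0}, $p^\top C^0p\ge\int_E|\nabla\varphi|^2$. If the left side vanishes, the $H^1(\Omega_h)$ function equal to $u_p$ in $D$ and to $\varphi$ in $E$ is constant. Thus $p$ is a multiple of $\mathbf 1$.

By \eqref{eq:Tprime}, $p^\top C^1p=b_0'(\varphi,\varphi)$. In $b_\omega(\varphi,\varphi)$ the volume integral has no term linear in $\omega$. The contributions of $\eta$ and $-\eta$ to the derivative cancel for $\eta\ne0$, because $\mu_\eta'(0)=a\cdot\eta/|\eta|$ is odd in $\eta$. Only $\mu_0'(0)=-\ii\tau$ remains, and this is \eqref{eq:C1}.
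\end{proof}

We fix real eigenpairs
\[
C^0p_i=\lambda_iVp_i,\qquad 0=\lambda_1<\lambda_2\le\dots\le\lambda_N,\qquad p_1=|D|^{-1/2}\mathbf 1,
\]
with $p_1,\dots,p_N$ orthonormal for the pairing $p^\top Vq$.

\section{Subwavelength resonances in general configurations}\label{sec:general}

This section turns \eqref{eq:pde} into an equation that is regular at $\delta=0$, and solves it near each simple capacitance mode.

\subsection{Rescaled variational formulation}

By Lemma~\ref{lem:ext}, a solution of \eqref{eq:pde} is determined by its restriction to $D$, which we also call $u$. By \eqref{eq:green}, the problem is equivalent to
\begin{equation}\label{eq:weak}
\int_D\nabla u\cdot\nabla v+\delta\Bigl[T_\omega(u,v)-\lambda\int_D(1+\sigma_D|u|^2)uv\Bigr]=0\quad\text{for all }v\in H^1(D),
\qquad\lambda=\frac{\omega^2}{c_b^2\delta}.
\end{equation}
Set
\[
v_\delta:=Pv+\delta(v-Pv).
\]
For $\delta>0$, the map $v\mapsto v_\delta$ is a bijection of $H^1(D)$, and $\nabla v_\delta=\delta\nabla v$. We may therefore replace $v$ by $v_\delta$ in \eqref{eq:weak} and divide by $\delta$. This leads to the functional
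\begin{equation}\label{eq:F}
\cF(w,\lambda,\omega;s,\delta)(v):=\int_D\nabla w\cdot\nabla v+T_\omega(w,v_\delta)-\lambda\int_D(1+s\sigma_D|w|^2)\,w\,v_\delta .
\end{equation}
It is defined for $w\in H^1(D)$, $\lambda\in\C$, $|\omega|<\omega_0$ and all real $s,\delta$, including $\delta=0$. Since $H^1(D)\subset L^4(D)$, the Kerr term is a continuous real polynomial. So $\cF$ is real analytic with values in $H^1(D)'$.

Equation \eqref{eq:weak} reads $\cF(u,\lambda,\omega;1,\delta)=0$, and $\cF(tw,\lambda,\omega;1,\delta)=t\,\cF(w,\lambda,\omega;|t|^2,\delta)$. Thus, for $\delta>0$ and $t\in\C\setminus\{0\}$,
\begin{equation}\label{eq:equiv}
(\omega,tw)\text{ solves \eqref{eq:pde}}\iff \cF\bigl(w,\ \omega^2/(c_b^2\delta),\ \omega;\ |t|^2,\ \delta\bigr)=0 .
\end{equation}
The same equation with $s=0$ in place of $|t|^2$ is the linear problem.

To cover the symmetry classes of Section~\ref{sec:bic} at the same time, we work in a subspace. For general configurations one takes $\cH=H^1(D)$ and $I=\{1,\dots,N\}$.

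\begin{definition}\label{def:adm}
A closed subspace $\cH\subset H^1(D)$ is \emph{admissible} if
\begin{enumerate}
\item it is stable under conjugation and under $P$, and $P\cH=\operatorname{span}\{u_{p_i}:i\in I\}$ for some index set $I$;
\item for $w\in\cH$ and all values of the other arguments, $\cF(w,\lambda,\omega;s,\delta)$ vanishes on the orthogonal complement of $\cH$.
\end{enumerate}
An index $j\in I$ is \emph{simple} if $\lambda_i\ne\lambda_j$ for all $i\in I\setminus\{j\}$. We then put
\[
U_j^0=u_{p_j},\qquad \cH_j=\Bigl\{y\in\cH:\int_Dy\,U_j^0=0\Bigr\}.
\]
\end{definition}

By (2), for $w\in\cH$ it suffices to solve $\cF=0$ in $\cH'$. From now on we regard $\cF$ as taking values in $\cH'$.

\begin{lemma}[Linearization]\label{lem:lin}
Let $\cH$ be admissible and $j$ simple. Then $\cF(U_j^0,\lambda_j,0;0,0)=0$, and the derivative of $\cF$ in $(w,\lambda)$ at this point is an isomorphism $\cL:\cH_j\times\C\to\cH'$. If $f\in\cH'$ vanishes on $\cH\cap\ker P$, the solution of $\cL(y,\dot\lambda)=f$ is
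\begin{equation}\label{eq:inverse}
\dot\lambda=-f(u_{p_j}),\qquad y=\sum_{i\in I\setminus\{j\}}\frac{f(u_{p_i})}{\lambda_i-\lambda_j}\,u_{p_i}.
\end{equation}
\end{lemma}

\begin{proof}
At $\delta=0$ we have $v_\delta=Pv$, so the first claim is the equation $C^0p_j=\lambda_jVp_j$. The derivative is
\[
\cL(y,\dot\lambda)(v)=\int_D\nabla y\cdot\nabla v+T_0(y,Pv)-\lambda_j\int_Dy\,Pv-\dot\lambda\int_DU_j^0\,Pv .
\]
Write $y=z+\sum_{i\in I\setminus\{j\}}c_iu_{p_i}$ with $z\in\cH\cap\ker P$. On test functions $v\in\cH\cap\ker P$, the equation $\cL(y,\dot\lambda)=f$ becomes $\int_D\nabla z\cdot\nabla v=f(v)$. By Poincar\'e's inequality and the Lax--Milgram lemma, this has a unique solution $z$. On the remaining test functions $u_{p_i}$, $i\in I$, the equation becomes
\[
(\lambda_i-\lambda_j)c_i=f(u_{p_i})-T_0(z,u_{p_i})\quad(i\ne j),\qquad -\dot\lambda=f(u_{p_j})-T_0(z,u_{p_j}).
\]
These determine the $c_i$ and $\dot\lambda$ uniquely. So the bounded map $\cL$ is bijective. If $f$ vanishes on $\cH\cap\ker P$, then $z=0$ and we get \eqref{eq:inverse}.
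\end{proof}

\subsection{Linear and nonlinear subwavelength resonances}

For a simple index $j$, define
\begin{gather*}
\hw_j^0=\sqrt{\lambda_j},\qquad
\hw_j^1=\frac{c_b\tau|Y|}{2}\bigl[(r^+\cdot p_j)^2+(r^-\cdot p_j)^2\bigr],\qquad
\beta_j=p_j^\top V_\sigma(p_j),\\
q_j^1=\ii c_b\sqrt{\lambda_j}\sum_{i\in I\setminus\{j\}}\frac{p_i^\top C^1p_j}{\lambda_j-\lambda_i}\,p_i,\qquad
\xi_j^3=\lambda_j\sum_{i\in I\setminus\{j\}}\frac{p_i^\top V_\sigma(p_j)}{\lambda_i-\lambda_j}\,p_i,
\end{gather*}
and let $U_j^1=u_{q_j^1}$ and $U_j^3=u_{\xi_j^3}$.

\begin{theorem}[Resonance branch of a simple positive mode]\label{thm:branch}
Let $\cH$ be admissible, and let $j$ be simple with $\lambda_j>0$. There are $s_0,\eps_0,\gamma>0$ and real-analytic maps
\[
\hw_j(s,\eps)\in\C,\qquad w_j(s,\eps)\in U_j^0+\cH_j,\qquad |s|<s_0,\quad|\eps|<\eps_0,
\]
with the following properties.

\emph{(i) Existence.} Let $0<\eps<\eps_0$ and $\delta=\eps^2$. For every $t\in\C$ with $0<|t|^2<s_0$, the pair
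\begin{equation}\label{eq:branch}
\omega=c_b\eps\,\hw_j(|t|^2,\eps),\qquad u=t\,w_j(|t|^2,\eps)
\end{equation}
is a resonance with $\int_Du\,U_j^0=t$. The pair $(c_b\eps\,\hw_j(0,\eps),w_j(0,\eps))$ is a resonance of the linear problem.

\emph{(ii) Expansions.} For real $t$, as $(t,\delta)\to(0,0)$, the branch \eqref{eq:branch} satisfies
\begin{align}
\omega&=c_b\hw_j^0\sqrt\delta\,\bigl(1-\tfrac12\beta_jt^2\bigr)-\ii c_b\hw_j^1\delta+\cO\bigl(t^4\sqrt\delta+t^2\delta+\delta^{3/2}\bigr),\label{eq:expw}\\
u&=tU_j^0+t^3U_j^3-\ii t\sqrt\delta\,U_j^1+\cO\bigl(|t|^5+|t|^3\sqrt\delta+|t|\delta\bigr).\label{eq:expu}
\end{align}
The linear branch satisfies
\begin{equation}\label{eq:explin}
\omega=c_b\hw_j^0\sqrt\delta-\ii c_b\hw_j^1\delta+\cO(\delta^{3/2}),\qquad u=U_j^0-\ii\sqrt\delta\,U_j^1+\cO(\delta).
\end{equation}

\emph{(iii) Uniqueness.} Let $0<\eps<\gamma$ and $\delta=\eps^2$. Every resonance with $u\in\cH$, $\|u\|<\gamma$ and $|\omega/(c_b\eps)-\hw_j^0|<\gamma$ has the form \eqref{eq:branch}. It is thus determined by $\int_Du\,U_j^0$, and up to a phase by the modulus of this number. In the linear problem no bound on $\|u\|$ is needed: $\omega=c_b\eps\,\hw_j(0,\eps)$, and $u$ is a multiple of $w_j(0,\eps)$.
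\end{theorem}

\begin{proof}
\emph{Step 1: Existence.} Define
\[
\Phi(w,\hw;s,\eps):=\cF(w,\hw^2,c_b\eps\hw;s,\eps^2)\in\cH' .
\]
By Lemma~\ref{lem:lin}, $\Phi$ vanishes at $(U_j^0,\hw_j^0;0,0)$. Its derivative there with respect to $(w,\hw)\in(U_j^0+\cH_j)\times\C$ is $(y,\kappa)\mapsto\cL(y,2\hw_j^0\kappa)$, which is an isomorphism because $\hw_j^0>0$. The implicit function theorem gives a real-analytic solution $(w_j,\hw_j)(s,\eps)$ of $\Phi=0$, unique in a ball $\mathcal B$ centred at $(U_j^0,\hw_j^0)$. Now \eqref{eq:equiv} gives (i).

\smallskip
\noindent\emph{Step 2: Expansions.} Let $(y,\kappa)$ be the derivative of $(w_j,\hw_j)$ at $(0,0)$ in a direction $(\dot s,\dot\eps)$. Differentiating $\Phi=0$ gives $\cL(y,2\hw_j^0\kappa)=f$, where
\[
f(v)=\dot s\,\lambda_j\int_D\sigma_D(U_j^0)^3\,Pv-\dot\eps\,c_b\hw_j^0\,T_0'(U_j^0,Pv).
\]
This functional vanishes on $\ker P$, and
\[
f(u_{p_i})=\dot s\,\lambda_j\,p_i^\top V_\sigma(p_j)-\dot\eps\,c_b\hw_j^0\,p_i^\top C^1p_j .
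\]
By \eqref{eq:inverse} and \eqref{eq:C1}, $\kappa=-\frac12\hw_j^0\beta_j\dot s-\ii\hw_j^1\dot\eps$ and $y=\dot s\,U_j^3-\ii\dot\eps\,U_j^1$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
\hw_j(s,\eps)&=\hw_j^0-\tfrac12\hw_j^0\beta_js-\ii\hw_j^1\eps+\cO(s^2+\eps^2),\\
w_j(s,\eps)&=U_j^0+sU_j^3-\ii\eps U_j^1+\cO(s^2+\eps^2).
\end{aligned}
\end{equation}
Taking $s=t^2$ gives \eqref{eq:expw} and \eqref{eq:expu}. Taking $s=0$ gives \eqref{eq:explin}.

\smallskip
\noindent\emph{Step 3: Uniqueness.} Let $(\omega,u)$ be as in (iii), with $\gamma\le1$ small, and put $\hw=\omega/(c_b\eps)$. Then $\Phi(u,\hw;1,\eps)=0$. Write $u=tU_j^0+y$, with $t=\int_Du\,U_j^0$ and $y\in\cH_j$. The map $\Phi(\cdot,\hw_j^0;0,0)$ is linear and annihilates $U_j^0$, so
\[
\cL(y,0)=\Phi(u,\hw_j^0;0,0)-\Phi(u,\hw;1,\eps).
\]
By \eqref{eq:F}, the right side has norm at most a constant times $(\eps+|\hw-\hw_j^0|+\|u\|^2)\|u\|$. Since $\cL^{-1}$ is bounded and $\|U_j^0\|=1$, there is a constant $K$, independent of $\gamma$, with
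\[
\|y\|\le K\gamma\|u\|\le K\gamma(|t|+\|y\|).
\]
If $K\gamma\le1/2$, then $\|y\|\le2K\gamma|t|$. In particular $t\ne0$, and $\|u/t-U_j^0\|\le2K\gamma$. Also $|t|\le\|u\|<\gamma$. For $\gamma$ small enough, $(u/t,\hw)$ is therefore a zero of $\Phi(\cdot,\cdot\,;|t|^2,\eps)$ in $\mathcal B$, and it equals $(w_j,\hw_j)(|t|^2,\eps)$. In the linear problem we first multiply $u$ by a small constant, and then argue in the same way with $s=0$.
\end{proof}

\subsection{The zero capacitance mode}

The eigenvalue $\lambda_1=0$ produces a frequency of order $\delta$, and \eqref{eq:expw} does not apply to it. Lemma~\ref{lem:lin} still does. We only have to divide out the static solution, for which $\omega=0$ and $u$ is constant.

\begin{proposition}\label{prop:zero}
Let $\cH$ be admissible and contain the constants. For small $\delta>0$ and small $t\ne0$, there is a branch of resonances $(\omega,tw)$ with $w\in U_1^0+\cH_1$, where $\omega$ and $w$ are real analytic in $(|t|^2,\delta)$ and
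\[
\omega=-\frac{2\ii c_b^2\tau|Y|}{|D|\,(1+\beta_1|t|^2)}\,\delta+\cO(\delta^2),\qquad w=|D|^{-1/2}+\cO(\delta).
\]
The value of $(\omega,w)$ at $t=0$ is a resonance of the linear problem.
\end{proposition}

\begin{proof}
Since $T_0(\cdot,1)=0$, the functional $g_\omega(w)=T_\omega(w,1)/\omega$ is holomorphic in $\omega$. Put $m_s(w)=\int_D(1+s\sigma_D|w|^2)w$, and consider the system
\[
\cF(w,\lambda,\omega;s,\delta)=0,\qquad \omega\,m_s(w)-c_b^2\delta\,g_\omega(w)=0
\]
for $(w,\lambda,\omega)\in(U_1^0+\cH_1)\times\C^2$. At $\delta=0$ it is solved by $(U_1^0,0,0)$ for every $s$. At $s=\delta=0$, its derivative at this solution is block triangular, with diagonal blocks $\cL$ and $m_0(U_1^0)=|D|^{1/2}$. The implicit function theorem gives an analytic solution with $w=U_1^0+\cO(\delta)$ and $\omega=\cO(\delta)$.

Testing the first equation with $v=1$ gives $\omega g_\omega(w)=\lambda m_s(w)$. Together with the second equation and $m_s(w)\ne0$, this gives $\omega^2=c_b^2\delta\lambda$, so \eqref{eq:equiv} applies. Finally,
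\[
\omega=c_b^2\delta\,\frac{g_0(U_1^0)}{m_s(U_1^0)}+\cO(\delta^2).
\]
Here $g_0(U_1^0)=\mathbf 1^\top C^1p_1=-2\ii\tau|Y||D|^{-1/2}$ by Lemma~\ref{lem:cap}, and $m_s(U_1^0)=|D|^{1/2}(1+\beta_1s)$.
\end{proof}

\section{Bound states in the continuum in symmetric configurations}\label{sec:bic}

We show that the two parity classes are admissible, so that Section~\ref{sec:general} applies in each of them. It then remains to see that the antisymmetric branches are real.

\subsection{Reflection symmetry}

Let $R(x_\ell,x_d)=(-x_\ell,x_d)$ and $\cR u=u\circ R$.

\begin{assumption}\label{ass:sym}
We have $a=0$, $RD=D$ and $\sigma_D\circ R=\sigma_D$. The last condition is void in the linear problem.
\end{assumption}

The reflection permutes the resonators. Let $n^{\rm f}$ be the number of resonators that it fixes, and $n^{\rm p}$ the number of pairs that it exchanges. Put
\[
H^1_{\rm sym}=\{u\in H^1(D):\cR u=u\},\qquad H^1_{\rm ant}=\{u\in H^1(D):\cR u=-u\}.
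\]

\begin{lemma}[Parity classes]\label{lem:parity}
Under Assumption~\ref{ass:sym}, $W_\omega$ commutes with $\cR$. The basis $(p_i)$ can be chosen so that $n^{\rm f}+n^{\rm p}$ of the functions $u_{p_i}$, including $u_{p_1}$, are symmetric, and the other $n^{\rm p}$ are antisymmetric. With this choice, $H^1_{\rm sym}$ and $H^1_{\rm ant}$ are admissible.
\end{lemma}

\begin{proof}
We have $\Theta=0$, $\mu_{-\eta}=\mu_\eta$ and $(\cR w)_\eta^\pm=w_{-\eta}^\pm$. Hence $b_\omega(\cR w,\cR v)=b_\omega(w,v)$. By uniqueness in Lemma~\ref{lem:ext}, $W_\omega\cR=\cR W_\omega$, and so $T_\omega(\cR f,\cR g)=T_\omega(f,g)$.

It follows that $C^0$, like $V$, commutes with the permutation of the resonators. The eigenvalue problem can therefore be diagonalized in each parity class. A symmetric vector has one free entry for each fixed resonator and each pair, and an antisymmetric vector has one for each pair. This gives the counts. Since $P$ and conjugation commute with $\cR$, condition (1) of Definition~\ref{def:adm} holds.

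The two classes are orthogonal complements of each other. Suppressing the other arguments, $\cF(\cR w)(\cR v)=\cF(w)(v)$, and $\cF$ is odd in $w$. If $w$ and $v$ have opposite parities, this gives $\cF(w)(v)=-\cF(w)(v)$. Thus condition (2) holds.
\end{proof}

\subsection{Linear and nonlinear bound states in the continuum}

\begin{theorem}[Symmetry classification]\label{thm:bic}
Let Assumption~\ref{ass:sym} hold, and suppose that the capacitance eigenvalues are simple within each parity class. The following hold for small $\delta>0$, in the linear problem and, for small real $t\ne0$, in the nonlinear problem.

\textbf{Symmetric class.} There are $n^{\rm f}+n^{\rm p}$ branches of resonances in $H^1_{\rm sym}$, one for each symmetric mode. Those with $\lambda_j>0$ satisfy \eqref{eq:expw}--\eqref{eq:explin}. The remaining one is given by Proposition~\ref{prop:zero}.

\textbf{Antisymmetric class.} There are $n^{\rm p}$ branches of resonances in $H^1_{\rm ant}$, one for each antisymmetric mode. Their frequencies and fields are real, their propagating Rayleigh coefficients vanish, and they are BICs. The nonlinear branches satisfy
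\begin{align}
\omega&=c_b\sqrt{\lambda_j\delta}\,\bigl(1-\tfrac12\beta_jt^2\bigr)+\cO\bigl(t^4\sqrt\delta+\delta^{3/2}\bigr),\label{eq:bicw}\\
u&=tU_j^0+t^3U_j^3+\cO\bigl(|t|^5+|t|\delta\bigr).\label{eq:bicu}
\end{align}
The linear branches satisfy $\omega=c_b\sqrt{\lambda_j\delta}+\cO(\delta^{3/2})$ and $u=U_j^0+\cO(\delta)$.

The branch of a given mode requires only that this mode be simple within its own class.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:parity}, Theorem~\ref{thm:branch} and Proposition~\ref{prop:zero} give all the branches, and prove the statement on the symmetric class. Now take $\cH=H^1_{\rm ant}$ and an antisymmetric mode $j$. Then $j\ne1$, so $\lambda_j>0$.

An odd function $w\in H^1_{\rm per}(E)$ has $w_0^\pm=0$. For such $w$, the term $\eta=0$ drops out of \eqref{eq:b}, leaving
\[
b_\omega(w,v)=\int_E\Bigl[\nabla w\cdot\nabla v-\frac{\omega^2}{c_m^2}wv\Bigr]+|Y|\sum_\pm\sum_{\eta\ne0}\Bigl(|\eta|^2-\frac{\omega^2}{c_m^2}\Bigr)^{1/2}w_\eta^\pm v_{-\eta}^\pm .
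\]
Thus $b_{-\omega}(w,v)=b_\omega(w,v)$ and $b_{\bar\omega}(\bar w,\bar v)=\overline{b_\omega(w,v)}$. For $f\in\cH$ the function $W_\omega f$ is odd, so uniqueness in Lemma~\ref{lem:ext} gives
\begin{equation}\label{eq:Wsym}
W_{-\omega}f=W_\omega f,\qquad W_{\bar\omega}\bar f=\overline{W_\omega f}.
\end{equation}
Hence $T_{-\omega}(f,g)=T_\omega(f,g)$ and $T_{\bar\omega}(\bar f,\bar g)=\overline{T_\omega(f,g)}$ on $\cH$. For the map $\Phi$ in the proof of Theorem~\ref{thm:branch}, this means that
\[
\Phi(w,\hw;s,-\eps)=\Phi(w,\hw;s,\eps),\qquad
\Phi(\bar w,\overline{\hw};s,\eps)(\bar v)=\overline{\Phi(w,\hw;s,\eps)(v)} .
\]
The ball $\mathcal B$ has a real centre and is stable under conjugation. Since the zero of $\Phi$ in $\mathcal B$ is unique, $\hw_j$ and $w_j$ are real and even in $\eps$.

By evenness, $(w_j,\hw_j)(s,\eps)=(w_j,\hw_j)(s,0)+\cO(\eps^2)$, uniformly for small $s$. Combined with \eqref{eq:taylor} at $\eps=0$, this gives \eqref{eq:bicw} and \eqref{eq:bicu}, and for $s=0$ the linear expansions.

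Finally, $\omega=c_b\eps\hw_j$ is positive. The exterior field $W_\omega u$ is odd, and it is real by \eqref{eq:Wsym}. Oddness gives $c_0^\pm=0$ in \eqref{eq:rayleigh}. All the other orders have $\mu_\eta\ge\pi/L$, so the field decays exponentially as $|x_d|\to\infty$.
\end{proof}

\section{Concluding remarks}

The linear resonances, their nonlinear continuations and the BICs are all zeros of the single analytic map \eqref{eq:F}. The exterior medium enters the construction only through the holomorphic form $T_\omega$, so the same rescaling is available whenever the DtN map is holomorphic at zero frequency. Higher coefficients can be found by differentiating \eqref{eq:F} further and inverting the same operator $\cL$. As in \cite{AG}, the results are local in the amplitude, and eigenvalues that are multiple within a symmetry class are not treated.

\appendix
\section{Comparison with the layer-potential formulation}\label{app}

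We check that the objects in Theorems~\ref{thm:branch} and~\ref{thm:bic} are those of \cite{AG}. As there, the boundaries are now of class $C^2$.

\smallskip
\noindent\emph{The matrices.} In \cite[Definition 2.1]{AG}, $C^0_{ij}$ and $C^1_{ij}$ are the first two Taylor coefficients in $\omega$ of $-\int_{\partial D_i}\psi$. Here $\psi$ is the density whose quasiperiodic single-layer potential $u$ equals $\chi_{\partial D_j}$ on $\partial D$. Outside $D$, $u$ is the outgoing solution of Lemma~\ref{lem:ext}. Inside $D$, it solves a Dirichlet problem for the Helmholtz equation, and stays bounded in $L^2(D)$ as $\omega\to0$. The jump relation $\psi=\partial_\nu u|_+-\partial_\nu u|_-$ and \eqref{eq:green} give
\[
-\int_{\partial D_i}\psi=T_\omega(\chi_{D_j},\chi_{D_i})-\frac{\omega^2}{c_m^2}\int_{D_i}u=T_\omega(\chi_{D_j},\chi_{D_i})+\cO(\omega^2).
\]
The two definitions of $C^0$ and $C^1$ therefore agree.

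\smallskip
\noindent\emph{The radiative coefficient.} In the same definition, $\varphi_j$ is represented as a constant $s_j^0$ plus the static single-layer potential of a density $\psi_j^0$ with $\int_{\partial D}\psi_j^0=0$. One then sets $m_{d,j}^\tau=\tau\int_{\partial D}y_d\,\psi_j^0$. The static periodic Green function equals $|x_d|/(2|Y|)$ up to exponentially decaying terms. Hence $r^\pm=s^0\mp m_d^\tau/(2\tau|Y|)$, and
\[
\hw_j^1=c_b\Bigl[\tau|Y|(s^0\cdot p_j)^2+\frac{(m_d^\tau\cdot p_j)^2}{4\tau|Y|}\Bigr].
\]
This is the expression in \cite[Theorem 3.1]{AG}.

\smallskip
\noindent\emph{The reduced equation.} The theorems of \cite{AG} are phrased in terms of a finite-dimensional residual. For $\eps>0$, its zeros are by construction the pairs $(q,\hw)$ that come from solutions of \eqref{eq:weak} with $Pu=u_q$ and $\|u-Pu\|=\cO(\eps^2|q|)$. The last condition is automatic when $u$ and $\hw$ are bounded and $\eps$ is small. Indeed, testing \eqref{eq:weak} with $\overline{u-Pu}$ and using Poincar\'e's inequality gives $\|u-Pu\|\le K\eps^2\|u\|$. The two formulations thus have the same small solutions. The normalization $p_j^\top Vq=t$ is our $\int_Du\,U_j^0=t$, and applying $P$ to \eqref{eq:expu} gives
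\[
q=tp_j+t^3\xi_j^3-\ii t\sqrt\delta\,q_j^1+\cO\bigl(|t|^5+|t|^3\sqrt\delta+|t|\delta\bigr).
\]
At $\eps=0$, the equation $\Phi(u,\hw;1,0)=0$ says that $u=u_q$ and $C^0q=\hw^2(Vq+V_\sigma(q))$. This is the residual equation of \cite{AG} at $\eps=0$, and Steps 1 and 3 of the proof of Theorem~\ref{thm:branch} apply to it without change.

\end{document}
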